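\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\setlist{leftmargin=2.2em, itemsep=0.2em, topsep=0.2em}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\EDD}{\textsc{EDD}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\depth}{\operatorname{depth}}

\title{Tardiness and \texorpdfstring{$k$}{k}-Sum Lateness on a Single Machine\\
with Few Processing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the complexity of single-machine tardiness scheduling depends
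on the number $P$ of distinct processing times.

For total weighted tardiness we prove a dichotomy. With two distinct processing
times, the problem is solvable in strongly polynomial time. With any three fixed
positive processing times, for instance $1$, $2$ and $3$, it is strongly
NP-hard. This answers negatively the first of the fifteen open problems of Mnich
and van Bevern, which asks whether the problem is fixed-parameter tractable in
the largest processing time. The boundary between polynomial time and strong
NP-hardness is the same for the sum of the $k$ largest weighted lateness values
and for total weighted completion time with deadlines. The algorithm rests on a
structural result: the optimal cost is a submodular function of the way in which
the two job lengths are interleaved.

Without weights, total tardiness and $k$-sum lateness are known to be solvable
in time $n^{O(P)}$. We prove that both are W[2]-hard with respect to $P$, and
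that under the Exponential Time Hypothesis the exponent $O(P)$ cannot be
replaced by $o(P)$.
\end{abstract}

\section{Introduction}

Consider $n$ jobs that must be sequenced on one machine. Job $j$ takes $p_j$
time units, is due at time $d_j$, and has a weight $w_j>0$. A schedule $S$ runs
the jobs in some order, from time $0$ and without idle time. If $j$ completes at
time $C_j(S)$, then its \emph{lateness} is $L_j(S)=C_j(S)-d_j$ and its
\emph{tardiness} is $T_j(S)=\max\{0,L_j(S)\}$.

Minimizing $\sum_j w_jT_j$ is a classical strongly NP-hard
problem~\cite{Lawler1977,LRB1977}, and it remains weakly NP-hard with unit
weights~\cite{DuLeung1990}. When all jobs have the same length, it is an
assignment problem~\cite{Lawler1964}. This paper is about the instances in
between, which have few distinct lengths. They describe a machine that makes a
few standard products, while each order has its own due date and penalty.

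\paragraph{The optimization problems.}
\emph{Total weighted tardiness}, written $1||\sum w_jT_j$, asks for a schedule
minimizing $\sum_j w_jT_j(S)$. In \emph{weighted $k$-sum lateness}, the input
also contains an integer $k\in\{1,\dots,n\}$, and the goal is to minimize
\[
\lambda_k(S)=\text{the sum of the $k$ largest of the numbers }
w_1L_1(S),\dots,w_nL_n(S).
\]
With unit weights we speak of \emph{total tardiness} and \emph{$k$-sum
lateness}. Let $P$ be the number of distinct processing times, and let
$p_{\max}$ be the largest one.

Arancibia-Castillo and Soto~\cite{AS2026} recently studied $k$-sum lateness.
Among other results, they solve total tardiness in time $O(Pn^{P+4})$ and
$k$-sum lateness in time $O(Pn^{2P+5})$. One may ask whether the exponent has to
grow with $P$, and whether such algorithms exist in the presence of weights. The
weighted case was raised earlier by Mnich and van Bevern~\cite{MvB2018}. Their
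Open Problem~1 asks whether $1||\sum w_jT_j$ is fixed-parameter tractable (FPT)
with respect to $p_{\max}$, and they ask the same about $P$. To our knowledge,
no polynomial algorithm was known for $p_j\in\{1,2\}$, and NP-hardness was not
known for any constant $P$.

\paragraph{Why weights change the problem.}
With unit weights, jobs of equal length may be processed in earliest-due-date
(\EDD{}) order~\cite{Emmons1969}. A schedule is then a merge of $P$ fixed lists,
and dynamic programming applies. With weights there is no such order. Take two
unit-length jobs with $(w_1,d_1)=(1,0)$ and $(w_2,d_2)=(2,2)$. If they complete
at times $1$ and $2$, the orders $(1,2)$ and $(2,1)$ cost $1$ and $2$. If they
complete at times $3$ and $4$, the same orders cost $7$ and $6$. So the best
order within one length depends on where the other lengths are placed.

\paragraph{Our contributions.}
We answer these questions with three results.

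\begin{itemize}
\item \textbf{Three processing times.} For any fixed positive integers $a<b<c$,
total weighted tardiness and weighted $k$-sum lateness are strongly NP-hard with
$p_j\in\{a,b,c\}$ (Theorem~\ref{thm:three}). Unless $\mathrm{P}=\mathrm{NP}$,
they are therefore not even in XP with respect to $p_{\max}$ or $P$. The same
holds for total weighted completion time with deadlines or with release dates.

\item \textbf{Two processing times.} With two lengths, the optimal cost is
submodular on the lattice of their interleavings (Theorem~\ref{thm:submodular}).
This gives a strongly polynomial algorithm for total weighted tardiness, with
the two lengths as part of the input (Theorem~\ref{thm:two}). Weighted $k$-sum
lateness and total weighted completion time with deadlines become polynomial as
well (Corollary~\ref{cor:two}). These three problems are thus classified for
every set of allowed positive integer lengths.

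\item \textbf{Unit weights.} Total tardiness and $k$-sum lateness are W[2]-hard
with respect to $P$. Under the Exponential Time Hypothesis (ETH), neither can be
solved in time $f(P)\,|I|^{o(P)}$, where $|I|$ is the input length
(Theorem~\ref{thm:unweighted}). Hence the exponents in~\cite{AS2026} are optimal
up to a constant factor.
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:prelim} relates the $k$-sum objective to tardiness.
Section~\ref{sec:three} treats three processing times, Section~\ref{sec:two}
treats two, and Section~\ref{sec:unweighted} treats unit weights. These three
sections do not depend on one another.

\paragraph{Related work.}
Lawler~\cite{Lawler1977} solved total tardiness in pseudopolynomial time. His
algorithm allows weights only if they are agreeable, meaning that shorter jobs
never have smaller weight. Hermelin, Karhi, Pinedo, and Shabtay~\cite{HKPS2021}
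studied the weighted number of tardy jobs with few distinct processing times,
weights, or due dates, and proposed total tardiness as a next problem. Heeger
and Hermelin~\cite{HH2024} proved that minimizing the weighted number of tardy
jobs is W[1]-hard with respect to $P$. Like their reduction, ours in
Section~\ref{sec:unweighted} stores choices in the digits of large numbers.
Expressing a choice by exchanging nearly identical jobs goes back to Du and
Leung~\cite{DuLeung1990}. To control the optimal schedules we use a
transportation relaxation in the style of Lawler~\cite{Lawler1964} and of
Gelders and Kleindorfer~\cite{GK1974}.

Few job lengths have also been studied for feasibility with both release dates
and deadlines, where idle time is allowed. Sgall~\cite{Sgall2012} solved the
case of lengths $\{1,p\}$, and Elffers and de Weerdt~\cite{EdW} proved
NP-completeness for two non-unit lengths. Section~\ref{sec:three} borrows two
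devices from the latter paper: fixed separator jobs that cut time into short
windows, and nested families of waiting jobs that carry information between
windows. Their instances contain idle time, which acts like a third length, so
their result does not conflict with our algorithm.

The sorting inequality in Section~\ref{sec:two} is a min-plus relative of
Skandera's inequalities for minors of totally nonnegative
matrices~\cite{Skandera2004}. Marcott~\cite{Marcott} connected noncrossing set
systems with total positivity. Our proof is a direct uncrossing argument and
uses neither result.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation and input model.}
We write $[m]=\{1,\dots,m\}$ and $x_+=\max\{0,x\}$. The \emph{length} of a job
is its processing time. Our algorithms accept rational data in binary, with
$p_j\ge0$. Our reductions produce integers.

Two further problems appear in our statements. In $1|\bar d_j|\sum w_jC_j$, job
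$j$ must complete by its deadline $\bar d_j\ge0$. In $1|r_j|\sum w_jC_j$, job
$j$ may not start before its release date $r_j$, and idle time is allowed. Both
ask for the minimum total weighted completion time.

\paragraph{The $k$-sum objective.}
For $y\in\mathbb{R}^n$, the sum of the $k$ largest entries of $y$ equals
$\min_r\{kr+\sum_j(y_j-r)_+\}$, and the minimum is attained when $r$ is the
$k$-th largest entry~\cite{OT2003}. Therefore
\begin{equation}
\label{eq:dual}
\lambda_k(S)=\min_{r\in\mathbb{R}}
\Bigl\{kr+\sum_j w_j\bigl(C_j(S)-d_j-r/w_j\bigr)_+\Bigr\},
\end{equation}
and some $r=w_jL_j(S)$ attains the minimum. This is the weighted form of the
due-date shift used in~\cite[Section~4]{AS2026}. The next lemma reduces in the
other direction.

\begin{lemma}
\label{lem:transfer}
Consider instances with integer data and positive lengths. There are
polynomial-time reductions that preserve the optimal value
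\begin{enumerate}
\item from total tardiness to $k$-sum lateness, adding one new length;
\item from total weighted tardiness to weighted $k$-sum lateness, adding no new
length and increasing the numbers only polynomially.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~1 is \cite[Proposition~3.1]{AS2026} with $k=n$. It adds $n$ jobs of length
$0$ and due date $0$.

For part~2, let $p$ be a length that occurs, and let $M$ be one more than the
total weighted tardiness of an arbitrary schedule. Increase all due dates by
$np$. Add $n$ dummy jobs of length $p$ and weight $M$, with due dates
$p,2p,\dots,np$, and set $k=n$.

If the dummies do not fill the first $n$ positions, their lateness values sum to
at least $1$, so $\lambda_n\ge M$. If they do, their lateness values sum to $0$,
and the other jobs have the same lateness as in the induced schedule $S$ of the
original instance. Suppose that $q$ jobs are tardy in $S$. These jobs and the
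$n-q$ dummies of largest lateness show that $\lambda_n\ge\sum_jw_jT_j(S)$.
Equality holds when the dummies are in \EDD{} order.
\end{proof}

\section{Strong NP-completeness with three processing times}
\label{sec:three}

Fix positive integers $a<b<c$. We reduce from \textsc{Independent Set} in planar
graphs, which is NP-complete~\cite{GJS1976}. We first show that weights can
simulate release dates. We then create one binary choice for each half-edge of
the graph. Jobs of length $b$ connect the choices that share a vertex, and jobs
of length $c$ connect the choices that share an edge.

\subsection{Simulating release dates}

\begin{definition}[Tight instances]
Consider jobs with positive integer lengths, integer release dates $r_j\ge0$,
and integer coefficients $v_j$ of either sign. A schedule without idle time is
\emph{admissible} if no job starts before its release date. The instance is
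\emph{tight} if it has an admissible schedule. Its \emph{value} is the minimum
of $\sum_jv_jC_j$ over admissible schedules.
\end{definition}

\begin{lemma}
\label{lem:tight}
A tight instance can be transformed in polynomial time into an instance of each
of $1||\sum w_jT_j$, $1|\bar d_j|\sum w_jC_j$, and $1|r_j|\sum w_jC_j$, with the
same lengths, whose optimum is the value of the tight instance plus a known
constant. All numbers are polynomial in $H=\sum_jp_j$ and $Y=\sum_j|v_j|$.
\end{lemma}

\begin{proof}
Let $M=2HY+1$. Every schedule without idle time satisfies
\begin{equation}
\label{eq:constant}
\sum_jp_jC_j=\frac12\Bigl(H^2+\sum_jp_j^2\Bigr).
\end{equation}

For weighted tardiness, set $w_j=Mp_j+v_j>HY$ and $d_j=r_j+p_j$. Since
$T_j=(C_j-d_j)+(d_j-C_j)_+$, identity~\eqref{eq:constant} gives
\[
\sum_jw_jT_j=\text{constant}+\sum_jv_jC_j+\sum_jw_j(d_j-C_j)_+ .
\]
The last sum is $0$ for admissible schedules and exceeds $HY$ for all others.
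The middle sum varies by at most $HY$. So every optimal schedule is admissible.

For deadlines, reverse time. Set $\bar d_j=H-r_j$ and $w_j=Mp_j-v_j>0$. A
schedule is admissible exactly when its reversal meets the deadlines. In the
reversal, $j$ completes at time $H+p_j-C_j$. By~\eqref{eq:constant}, the
reversal costs $\sum_jv_jC_j$ plus a constant.

For release dates, keep $r_j$ and set $w_j=Mp_j+v_j$. Tightness gives
$r_j\le H$, so some optimal schedule has integer completion times in $[0,2H]$.
Among such schedules, $\sum_jv_jC_j$ varies by less than $M$. Idle time makes
$\sum_jp_jC_j$ exceed the value in~\eqref{eq:constant} by at least $1$, which
costs at least $M$. Hence this optimal schedule has no idle time.
\end{proof}

\subsection{The construction}

Let $G=(V,E)$ be a planar graph with $m$ edges and no isolated vertex. A
\emph{half-edge} is a pair consisting of an edge and one of its endpoints. A
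partition of $[2m]$ is \emph{noncrossing} if there are no $i<j<i'<j'$ with
$i,i'$ in one part and $j,j'$ in another.

\begin{lemma}
\label{lem:layout}
The half-edges can be numbered $1,\dots,2m$ in polynomial time so that their
partition $\mathcal K_b$ by vertices and their partition $\mathcal K_c$ by edges
are both noncrossing.
\end{lemma}

\begin{proof}
Components can be numbered one after another, so assume that $G$ is connected.
Embed $G$ in the plane, choose a spanning tree, and draw a parallel copy next to
each tree edge. The copies form a tree on $V$. The boundary of a thin
neighborhood of this tree is a simple closed curve. It meets each edge of $G$
twice, once near each endpoint. Number the half-edges in the order of these
points along the curve.

Inside the curve, $G$ consists of disjoint stars, one for each vertex. Outside,
it consists of disjoint arcs, one for each edge. By the Jordan curve theorem,
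both partitions are noncrossing. The order is computed by walking around the
tree.
\end{proof}

\paragraph{Windows and separators.}
Put $\Lambda=m\bigl(a(3b+c)+bc\bigr)$. Starting at time $0$, lay out $2m$ time
intervals called \emph{windows}, one for each half-edge, in the order of
Lemma~\ref{lem:layout}. Between consecutive windows leave an interval of length
$(\Lambda+1)a$. Create $\Lambda+1$ \emph{separator jobs} of length $a$ for it,
released so that they fill this interval when each starts at its release date.

For each edge, the window of its first half-edge is \emph{parallel} and has
length $a+3b+c$. The window of its second half-edge is \emph{opposite} and has
length $2b+2c$. Every window has its own \emph{local jobs}, listed below. Release
dates are measured from the start of the window.
\[
\begin{array}{l|ccc|cc}
&\multicolumn{3}{c|}{\text{parallel}}&\multicolumn{2}{c}{\text{opposite}}\\
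\text{job}&u_1&u_2&u_3&u_4&u_5\\ \hline
\text{length}&a&b&b&c&b\\
\text{release date}&0&b&2b+c&b&c\\
\text{coefficient }\omega&a&a&3b+c-a&b&c
\end{array}
\]
Each window has two intended arrangements, called its \emph{states}. Here
$\langle p\rangle$ denotes a gap of length $p$.
\[
\begin{array}{l|c|c}
&\text{state }0&\text{state }1\\ \hline
\text{parallel}&\langle b\rangle\ u_2\ \langle c\rangle\ u_3\ u_1
               &u_1\ \langle b\rangle\ u_2\ \langle c\rangle\ u_3\\
\text{opposite}&\langle b\rangle\ u_4\ u_5\ \langle c\rangle
               &\langle c\rangle\ u_5\ u_4\ \langle b\rangle
\end{array}
\]
For $p\in\{b,c\}$, the $p$-gap of window $i$ has two possible start times. Let
$t_i^p$ be the earlier one. Call the gap \emph{late}, and write $y_i^p=1$, if it
starts at the later one. Otherwise write $y_i^p=0$. If $z_i$ is the state of
window $i$, then
\begin{equation}
\label{eq:late}
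y_i^b=z_i,\qquad
y_i^c=\begin{cases}
z_i&\text{if window $i$ is parallel},\\
1-z_i&\text{if window $i$ is opposite}.
\end{cases}
\end{equation}

\paragraph{Signal jobs.}
Let $\Delta=|V|+1$. For each $p\in\{b,c\}$ and each part
$K=\{i_1<\dots<i_q\}$ of $\mathcal K_p$, create $q$ \emph{signal jobs} of
length $p$:
\begin{itemize}
\item one \emph{light} job, with release date $t_{i_1}^p$ and coefficient
$\beta=2i_1\Delta$;
\item for each $r\in[q-1]$, one \emph{heavy} job, with release date
$t_{i_r}^p+1$ and coefficient $\beta=(2i_1+1)\Delta$.
\end{itemize}
There are $2m$ signal jobs of each of the two lengths. Hence the total length of
all jobs equals the time at which the last window ends.

Let $\sigma_j=C_j-p_j$ be the start time of job $j$, and let
$\delta_j=\sigma_j-r_j$ be its delay. Define
\[
\Phi_{\rm sep}=\sum_{j\text{ separator}}\delta_j,\qquad
\Phi_{\rm loc}=\sum_{j\text{ local}}\omega_j\delta_j,\qquad
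\Phi_{\rm sig}=\sum_{j\text{ signal}}\beta_j\sigma_j .
\]
An admissible schedule is \emph{regular} if $\Phi_{\rm sep}=0$, every window is
in one of its two states, and every gap is filled by a single signal job.

\subsection{Correctness}

\begin{lemma}[Window states]
\label{lem:windows}
An admissible schedule with $\Phi_{\rm sep}=0$ satisfies
$\Phi_{\rm loc}\ge\Lambda$, with equality exactly when it is regular.
\end{lemma}

\begin{proof}
Both states of a parallel window contribute $a(3b+c)$ to $\Phi_{\rm loc}$, and
both states of an opposite window contribute $bc$. So regular schedules have
$\Phi_{\rm loc}=\Lambda$.

Now take an admissible schedule with $\Phi_{\rm sep}=0$ and
$\Phi_{\rm loc}\le\Lambda$. All delays are nonnegative, so each separator job
starts at its release date. A local job outside its own window would have delay
greater than $\Lambda$. Thus each window contains its own local jobs, and its
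other jobs are signal jobs.

In a parallel window, every job except $u_1$ has length at least $b>a$. At most
$a$ time units remain after $u_3$. Hence the window ends with $u_3u_1$ or with
$u_3$.
\begin{itemize}
\item In the first case, $\delta_{u_1}=3b+c$ and $\delta_{u_3}=0$. The
contribution is at least $a(3b+c)$. Equality forces $\delta_{u_2}=0$, which is
state $0$.
\item In the second case, $\delta_{u_3}=a$, so the contribution is
$a(3b+c)+a(\delta_{u_1}+\delta_{u_2}-a)$. If $u_1$ is not first, then
$\delta_{u_1}\ge b>a$. If $u_1$ is first, then $u_2$ is not second, because it
is released at $b>a$. So $u_2$ starts at time $a+b$ or later, and
$\delta_{u_2}\ge a$. Equality gives state $1$.
\end{itemize}

In an opposite window, the later of $u_4$ and $u_5$ starts at time $b+c$ or
later. If this job is $u_5$, then $\delta_{u_5}\ge b$. If it is $u_4$, then
$\delta_{u_4}\ge c$. The contribution is at least $bc$, with equality only in
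state $0$ and state $1$, respectively.

These lower bounds sum to $\Lambda$, so all of them are attained. The $2m$
signal jobs of length $c$ fit only in the $2m$ gaps of length $c$, and they fill
them. The signal jobs of length $b$ fill the remaining gaps.
\end{proof}

Given states $z\in\{0,1\}^{2m}$, call a part $K\in\mathcal K_p$ \emph{satisfied}
if
\[
y^p_{\min K}=1\quad\Longrightarrow\quad y_i^p=1\text{ for all }i\in K .
\]

\begin{lemma}[Signal cost]
\label{lem:signal}
For every $z\in\{0,1\}^{2m}$ there is a regular schedule with states $z$. The
minimum of $\Phi_{\rm sig}$ over these schedules is
$\mathcal L(z)+\Delta\,\Pi(z)$. Here $\mathcal L$ is an affine function with
polynomially bounded integer coefficients, computable in polynomial time, and
$\Pi(z)$ is a nonnegative integer that is zero exactly when all parts are
satisfied.
\end{lemma}

\begin{proof}
The states fix the gaps, so the two lengths can be treated separately. Fix
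$p\in\{b,c\}$ and drop the superscript. Fill the $p$-gaps from left to right,
each time with a released, unused signal job of length $p$ and largest
coefficient. If this greedy rule never runs out of jobs, it is optimal. Indeed,
take an optimal assignment and the first gap where it differs from the greedy
one. Exchanging the job in that gap with the greedy choice respects the release
dates and does not increase the cost.

We show by induction on $i$ that gap $i$ receives a job of the part
$K=\{i_1<\dots<i_q\}$ that contains $i$. Let $i=i_r$. The light job and the
first $r-1$ heavy jobs of $K$ have been released, and only $r-1$ jobs of $K$
have been used. So a job of $K$ is available. Let $K'$ be another part. If
$\max K'<i$, all its jobs have been used. If $\min K'>i$, none has been
released. Otherwise $\min K'<i<\max K'$, and the noncrossing property gives
$\min K'<\min K$. Then every job of $K'$ has a smaller coefficient than every
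job of $K$. This completes the induction.

Suppose that the light job of $K$ is still unused at gap $i_r$, where $r<q$.
Then the first $r-1$ heavy jobs have been used, and the $r$-th one is available
exactly when this gap is late. So the light job takes the first gap of $K$ that
is not late, or the last gap if all are late. Its start time is
\[
t_{i_1}+\sum_{r=1}^q g_r\,y_{i_1}\cdots y_{i_r},
\]
where $g_r=t_{i_{r+1}}-t_{i_r}$ for $r<q$, and $g_q$ is the difference between
the two start times of gap $i_q$. All $g_r$ are positive integers.

The cost of the jobs of $K$ is $(2i_1+1)\Delta$ times the sum of the start times
of their gaps, minus $\Delta$ times the start time of the light job. The start
time of gap $i$ is affine in $y_i$. So this cost is an affine function of $y$
plus
\[
\Delta\sum_{r=1}^q g_r\bigl(y_{i_1}-y_{i_1}\cdots y_{i_r}\bigr).
\]
Each term of the sum is a nonnegative integer, and all terms vanish exactly when
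$K$ is satisfied. Adding over all parts and using~\eqref{eq:late} proves the
lemma.
\end{proof}

\begin{theorem}
\label{thm:three}
Let $a<b<c$ be fixed positive integers. The decision versions of total weighted
tardiness, weighted $k$-sum lateness, $1|\bar d_j|\sum w_jC_j$, and
$1|r_j|\sum w_jC_j$ are strongly NP-complete when $p_j\in\{a,b,c\}$ for all $j$.
\end{theorem}

\begin{proof}
An order of the jobs is a certificate, so the problems are in NP.

For window $i$, let $\hat z_i=\delta_{u_2}/a$ if it is parallel and
$\hat z_i=\delta_{u_4}/c$ if it is opposite. This is an affine function of the
completion times, and it equals the state $z_i$ in a regular schedule. Define
\[
\Phi=ac\Bigl(\Phi_{\rm sig}-\mathcal L(\hat z)
-\sum_{K\in\mathcal K_b}\hat z_{\min K}\Bigr).
\]
Let $U(z)$ be the set of vertices whose first half-edge has state $1$. By
Lemma~\ref{lem:signal}, the minimum of $\Phi/(ac)$ over regular schedules is
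\begin{equation}
\label{eq:is}
\min_z\bigl\{\Delta\,\Pi(z)-|U(z)|\bigr\}.
\end{equation}

We claim that~\eqref{eq:is} equals $-\alpha(G)$, where $\alpha(G)$ is the
independence number. If $\Pi(z)>0$, the expression is positive. If $\Pi(z)=0$,
all parts are satisfied. For the vertex parts, this says that every half-edge at
a vertex of $U(z)$ has state $1$. For an edge part $\{i<j\}$, it says
by~\eqref{eq:late} that $z_i=1$ implies $z_j=0$. Hence $U(z)$ is independent.
Conversely, given an independent set $U$, give state $1$ exactly to the
half-edges at $U$. Then all parts are satisfied and $U(z)=U$. This proves the
claim.

The functions $\Phi_{\rm sep}$, $\Phi_{\rm loc}$, and $\Phi$ are affine in the
completion times, with integer coefficients. We can compute an integer $X$,
polynomial in $m$, that bounds their absolute values on all schedules. With
$Q=4X+1$, minimizing
\[
Q^2\Phi_{\rm sep}+Q\,\Phi_{\rm loc}+\Phi
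\]
minimizes the three functions lexicographically. Regular schedules exist, so by
Lemma~\ref{lem:windows} the minimum over admissible schedules is
$Q\Lambda-ac\,\alpha(G)$.

Let $v_j$ be the coefficient of $C_j$ in this objective. We obtain a tight
instance with polynomially bounded numbers whose value is a known constant minus
$ac\,\alpha(G)$. Lemmas~\ref{lem:tight} and~\ref{lem:transfer} complete the
proof.
\end{proof}

\section{Combinatorial structure with two processing times}
\label{sec:two}

The reduction above needs windows in which gaps of two different lengths move in
the same direction, and it uses the third length to build them. With only two
lengths, moving one kind of job later always moves the other kind earlier. We
show that this makes the cost submodular.

We consider a more general objective $\sum_jf_j(C_j)$. A function $h$ is
\emph{quasiconvex} if $h(y)\le\max\{h(x),h(z)\}$ whenever $x\le y\le z$.

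\begin{definition}[Compatible costs]
The cost functions $f_j:\mathbb{R}\to\mathbb{R}$ are \emph{compatible} if, for
any two jobs $i,j$ of equal length, $f_i-f_j$ or $f_j-f_i$ is quasiconvex.
\end{definition}

\begin{lemma}
\label{lem:compatible}
The functions $f_j(t)=w_j(t-d_j)_+$ are compatible.
\end{lemma}

\begin{proof}
If $w_i\ge w_j$, then $f_i-f_j$ is nonincreasing on $(-\infty,d_i]$ and
nondecreasing on $[d_i,\infty)$.
\end{proof}

\subsection{A sorting inequality}

Let $\mathcal A$ be a set of $m$ jobs of equal length. For $t\in\mathbb{R}^m$,
define
\[
F_{\mathcal A}(t)=\min\Bigl\{\sum_{i=1}^m f_{\psi(i)}(t_i):
\psi\text{ is a bijection from }[m]\text{ to }\mathcal A\Bigr\}.
\]
This is the least cost of assigning the jobs to the completion times
$t_1,\dots,t_m$.

\begin{lemma}[Sorting inequality]
\label{lem:sorting}
Suppose that the costs are compatible. Let $s,t\in\mathbb{R}^m$, and let
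$z_1\le\dots\le z_{2m}$ be their combined entries, with multiplicity. Then
\[
F_{\mathcal A}(z_1,z_3,\dots,z_{2m-1})+F_{\mathcal A}(z_2,z_4,\dots,z_{2m})
\le F_{\mathcal A}(s)+F_{\mathcal A}(t).
\]
\end{lemma}

\begin{proof}
A \emph{double assignment} partitions $[2m]$ into pairs $\{x_j<x_j'\}$, one for
each job $j\in\mathcal A$. Its cost is
$\sum_j\bigl(f_j(z_{x_j})+f_j(z_{x'_j})\bigr)$. Optimal assignments for $s$ and
$t$ together give a double assignment of cost
$F_{\mathcal A}(s)+F_{\mathcal A}(t)$. Among the double assignments of minimum
cost, choose one that minimizes the potential $\sum_j\sqrt{x'_j-x_j}$.

Suppose that the pairs of two jobs cross. That is, they are $\{\alpha,\gamma\}$
and $\{\beta,\delta\}$ with $\alpha<\beta<\gamma<\delta$. Name the jobs $i$ and
$j$ so that $h=f_i-f_j$ is quasiconvex. Whichever pair $i$ has, one index $y$ of
$j$ lies between the two indices of $i$. So $h(z_y)\le h(z_x)$ for some index
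$x$ of $i$. Give $y$ to $i$ and $x$ to $j$. The cost changes by
$h(z_y)-h(z_x)\le0$.

The new pairs are either $\{\alpha,\beta\},\{\gamma,\delta\}$ or
$\{\alpha,\delta\},\{\beta,\gamma\}$. In the first case, both differences become
smaller. In the second case, their sum is unchanged and they move strictly
apart. The square root is increasing and strictly concave, so the potential
decreases in both cases. This is a contradiction.

Thus no two pairs cross. The indices strictly between $x_j$ and $x'_j$ are then
paired among themselves, so their number is even. Hence every job has one odd
and one even index. The double assignment therefore splits into an assignment to
$(z_1,z_3,\dots)$ and an assignment to $(z_2,z_4,\dots)$.
\end{proof}

\subsection{The lattice of interleavings}

Let $\mathcal A$ consist of $m$ jobs of length $a$, and let $\mathcal B$ consist
of the other $m'=n-m$ jobs, of length $b$. A \emph{pattern} is a word with $m$
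letters $\mathsf a$ and $m'$ letters $\mathsf b$. It records the lengths of the
jobs in a schedule, in order. Encode a pattern by the set
\[
I=\{(i,l)\in[m]\times[m']:
\text{the $l$-th }\mathsf b\text{ precedes the $i$-th }\mathsf a\}.
\]
Call $I\subseteq[m]\times[m']$ \emph{closed} if $(i,l)\in I$ implies
$(i',l')\in I$ for all $i'\ge i$ and $l'\le l$. Patterns correspond bijectively
to closed sets. Unions and intersections of closed sets are closed.

In the pattern $I$, the $i$-th job of length $a$ and the $l$-th job of length
$b$ complete at times
\[
A_i(I)=ia+b\,|\{l:(i,l)\in I\}|,\qquad
B_l(I)=lb+a\,|\{i:(i,l)\notin I\}|.
\]
The best schedule with this pattern has cost
\[
\varphi(I)=F_{\mathcal A}(A(I))+F_{\mathcal B}(B(I)).
\]

\begin{theorem}[Submodularity]
\label{thm:submodular}
If the costs are compatible, then for all closed sets $I$ and $J$,
\[
\varphi(I\cap J)+\varphi(I\cup J)\le\varphi(I)+\varphi(J).
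\]
\end{theorem}

\begin{proof}
Put $X=I\cap J$ and $Y=I\cup J$. First assume that
$|I\setminus J|=|J\setminus I|=1$. Then each of $I$ and $J$ is obtained from the
pattern $X$ by replacing one occurrence of $\mathsf{ab}$ by $\mathsf{ba}$. The
two occurrences are distinct, and hence disjoint. The pattern $Y$ is obtained by
making both replacements.

A replacement delays one letter $\mathsf a$ by $b$ and advances one letter
$\mathsf b$ by $a$. The two replacements move different letters. So $A(I)$ and
$A(J)$ have the same combined entries as $A(X)$ and $A(Y)$, and likewise for
$B$. In $X$, a delayed letter is followed by a $\mathsf b$, and an advanced
letter is preceded by an $\mathsf a$. Therefore
\begin{gather*}
A_1(X)\le A_1(Y)\le A_2(X)\le A_2(Y)\le\dots\le A_m(X)\le A_m(Y),\\
B_1(Y)\le B_1(X)\le B_2(Y)\le B_2(X)\le\dots\le B_{m'}(Y)\le B_{m'}(X).
\end{gather*}
Apply Lemma~\ref{lem:sorting} to $A(I),A(J)$ and to $B(I),B(J)$. The sum of the
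two inequalities is the claim.

In general, choose chains of closed sets $X=I_0\subset\dots\subset I_r=I$ and
$X=J_0\subset\dots\subset J_s=J$ that add one element at a time. Put
$X_{\alpha,\beta}=I_\alpha\cup J_\beta$. For $\alpha\in[r]$ and $\beta\in[s]$,
the first case gives
\[
\varphi(X_{\alpha-1,\beta-1})+\varphi(X_{\alpha,\beta})
\le\varphi(X_{\alpha,\beta-1})+\varphi(X_{\alpha-1,\beta}).
\]
The sum of these inequalities telescopes to the claim.
\end{proof}

\subsection{Algorithmic consequences}

We use submodular minimization over ring families~\cite{Schrijver2000,IFF2001}.
Given a digraph on a finite set $\Omega$, let $\mathcal D$ be the family of
subsets of $\Omega$ with no leaving arc. A submodular function on $\mathcal D$,
given by an evaluation oracle, can be minimized in strongly polynomial time with
$|\Omega|^{O(1)}$ oracle calls.

\begin{theorem}
\label{thm:two}
Suppose that there are at most two distinct processing times and that the costs
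$f_j$ are compatible and given by evaluation oracles. Then a schedule minimizing
$\sum_jf_j(C_j)$ can be found in strongly polynomial time. In particular, this
holds for total weighted tardiness.
\end{theorem}

\begin{proof}
Take $\Omega=[m]\times[m']$, with arcs from $(i,l)$ to $(i+1,l)$ and to
$(i,l-1)$ whenever these elements exist. Then $|\Omega|\le n^2/4$, and
$\mathcal D$ is the family of closed sets. Evaluating $\varphi$ means solving
two assignment problems, which takes $O(n^3)$ time. By
Theorem~\ref{thm:submodular}, we can find a pattern that minimizes $\varphi$.
The two optimal assignments for this pattern form an optimal schedule. The last
statement follows from Lemma~\ref{lem:compatible}.
\end{proof}

\begin{corollary}
\label{cor:two}
With at most two distinct processing times, weighted $k$-sum lateness and
$1|\bar d_j|\sum w_jC_j$ can be solved in polynomial time.
\end{corollary}

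\begin{proof}
Every value $w_jL_j(S)$ belongs to the set
\[
R=\{w_j(ia+lb-d_j):j\in[n],\ 0\le i\le m,\ 0\le l\le m'\},
\]
which has $O(n^3)$ elements. For each $r\in R$, use Theorem~\ref{thm:two} to
solve total weighted tardiness with due dates $d_j+r/w_j$. Let $S_r$ be the
schedule found and $\tau_r$ its cost. By~\eqref{eq:dual}, we have
$\lambda_k(S_r)\le kr+\tau_r$ for each $r$, and
$\min_{r\in R}(kr+\tau_r)\le\min_S\lambda_k(S)$. So the best of the schedules
$S_r$ is optimal.

For deadlines, scale the data to integers, let $M=1+(1+\sum_jp_j)\sum_jw_j$, and
set
\[
f_j(t)=w_j\min\{t,\bar d_j\}+M(t-\bar d_j)_+ .
\]
If $\bar d_i\le\bar d_j$, the successive slopes of $f_i-f_j$ are $w_i-w_j$,
then $M-w_j>0$, and then $0$. Hence these costs are compatible. A schedule that
meets all deadlines costs $\sum_jw_jC_j<M$, and any other schedule costs at
least $M$. Apply Theorem~\ref{thm:two}.
\end{proof}

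\section{W[2]-hardness with unit weights}
\label{sec:unweighted}

We reduce from \textsc{Dominating Set}, which asks whether a graph on $\nu$
vertices has a dominating set of size at most $\kappa$. This problem is
W[2]-complete with respect to $\kappa$~\cite{DF1995}. Under ETH, it has no
algorithm with running time $f(\kappa)\nu^{o(\kappa)}$ for any computable
$f$~\cite{CHKX2006,Cygan2015}. The reduction passes through an integer program
whose variables are the nodes of a shallow tree.

\subsection{Tree programs}

In a rooted tree, write $u\preceq v$ if $u$ is an ancestor of $v$ or $u=v$. The
root has depth $1$, and the \emph{height} is the largest depth. Give each node
$v$ a \emph{range} $N_v$ and a \emph{step} $a_v$, both positive integers. An
\emph{assignment} $x$ chooses $x_v\in\{0,\dots,N_v\}$ for each node. Its
\emph{path sums} are
\[
s_v=\sum_{u\preceq v}a_ux_u .
\]
The \emph{type} of $v$ is the pair $(\depth(v),a_v)$.

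\begin{definition}[Tree program]
A \emph{tree program} asks for an assignment that minimizes
\begin{equation}
\label{eq:program}
\Psi(x)=c_0+\sum_v\Bigl[c_vx_v+a_v\binom{x_v}{2}
+\sum_{\theta\in\Theta_v}(s_v-\theta)_+
-\sum_{\theta\in\Theta^-_v}(s_v-\theta)_+\Bigr].
\end{equation}
Here $c_0$ and the $c_v$ are integers, and $\Theta_v$ and $\Theta_v^-$ are
multisets of integers. The \emph{size} of the program is
$\sum_v(N_v+|\Theta_v|+|\Theta_v^-|)$. The program is \emph{convex} if all
$\Theta_v^-$ are empty.
\end{definition}

The quadratic term is forced on us by the scheduling problem, where it comes
from a run of tardy jobs. The next lemma cancels it and imposes constraints on
the path sums.

Let each node $v$ have an \emph{allowed set} $A_v$, a nonempty finite union of
disjoint closed intervals with integer endpoints. Write $\hat v$ for the parent
of $v$. When $v$ is the root, put $s_{\hat v}=0$ and $A_{\hat v}=\{0\}$. The
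allowed sets are \emph{separated} if, for every $v$, the step $a_v$ is even and
at least one of $A_{\hat v}$ and $A_v$ has diameter at most $a_v/2$.

\begin{lemma}
\label{lem:constraints}
Given separated allowed sets, one can construct a tree program with the same
tree, ranges, and steps such that $\Psi\ge0$, and $\Psi(x)=0$ exactly when
$s_v\in A_v$ for all $v$. Its size is polynomial in $\sum_vN_v$ and the number
of intervals. The construction takes time polynomial in these quantities and the
input length.
\end{lemma}

\begin{proof}
Let $\rho_v=\dist(s_v,A_v)$, and let $\rho_{\hat v}=0$ when $v$ is the root. For
each $v$ define
\[
\phi_v(t)=\sum_{i=1}^{N_v}2(i-1)\bigl[(t-ia_v+a_v/2)_+-(t-ia_v)_+\bigr].
\]
This function is $2N_v$-Lipschitz. For $x\in\{0,\dots,N_v\}$, it equals
$a_v\binom x2$ on the interval $a_vx+[0,a_v/2]$.

If $A_{\hat v}$ has diameter at most $a_v/2$, put $t_v=s_v-\min A_{\hat v}$, so
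that $t_v-a_vx_v=s_{\hat v}-\min A_{\hat v}$. Otherwise put
$t_v=\max A_v-s_{\hat v}$, so that $t_v-a_vx_v=\max A_v-s_v$. In both cases
$t_v-a_vx_v$ is within distance $\rho_{\hat v}+\rho_v$ of $[0,a_v/2]$. Hence
\[
\Bigl|a_v\binom{x_v}2-\phi_v(t_v)\Bigr|\le2N_v(\rho_{\hat v}+\rho_v).
\]
Define
\[
\Psi(x)=\sum_v\Bigl[a_v\binom{x_v}2-\phi_v(t_v)
+(2N_v+1)(\rho_{\hat v}+\rho_v)\Bigr].
\]
Then $\Psi(x)\ge\sum_v\rho_v$, and $\Psi(x)=0$ when all $\rho_v$ vanish.

It remains to write $\Psi$ in the form~\eqref{eq:program}. Let $A$ be the union
of intervals $[\alpha_1,\beta_1],\dots,[\alpha_q,\beta_q]$, listed from left to
right, and let $\mu_i=(\beta_i+\alpha_{i+1})/2$. For every integer $s$,
\[
\dist(s,A)=\alpha_1-s+\sum_{i\le q}\bigl[(s-\alpha_i)_++(s-\beta_i)_+\bigr]
-\sum_{i<q}\bigl[(s-\lfloor\mu_i\rfloor)_++(s-\lceil\mu_i\rceil)_+\bigr].
\]
Also, $\phi_v(t_v)$ is a signed sum of at most $2N_v^2$ terms of the form
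$(s-\theta)_+$ or $(\theta-s)_+$, where $s$ is a path sum, and
$(\theta-s)_+=(s-\theta)_+-(s-\theta)$. Path sums are linear in $x$, so all
affine terms can be absorbed into $c_0$ and the $c_v$. The factors $2N_v+1$ are
obtained by repeating terms.
\end{proof}

\begin{lemma}
\label{lem:domination}
Given a graph on $\nu$ vertices and $2\le\kappa\le\nu$, one can construct in
polynomial time a tree program of height $2\kappa$ and size $\nu^{O(1)}$, with
$2\kappa$ types, whose minimum is $0$ if the graph has a dominating set of size
at most $\kappa$ and is positive otherwise.
\end{lemma}

\begin{proof}
Let the vertices be $0,\dots,\nu-1$. Put $Z=2\nu\kappa$, $B=2Z+2$, and
$U_i=\sum_{l=i+1}^\kappa B^l$. For every $i\ge1$,
\begin{equation}
\label{eq:digits}
Z\sum_{l=1}^{i-1}B^l\le B^i/2 .
\end{equation}

The tree begins with a path $1,\dots,\kappa$, rooted at $1$. Node $i$ has range
$\nu-1$, step $B^i$, and allowed set $[0,\nu\sum_{l=1}^iB^l]$. These constraints
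always hold. The variables $x_1,\dots,x_\kappa$ name $\kappa$ vertices and store
them as base-$B$ digits of $s_\kappa$.

For each vertex $g$, attach a path $(g,\kappa),(g,\kappa-1),\dots,(g,1)$ below
node $\kappa$. Node $(g,\kappa)$ has range $\kappa-1$ and step $2\nu U_0$. For
$i<\kappa$, node $(g,i)$ has range $Z$ and step $B^{i+1}$. For $i\in[\kappa]$,
let
\begin{align*}
\mathcal Z_{g,i}&=\{x+2\nu y:\ 0\le x<\nu,\ 0\le y<\kappa,\
\text{and $x$ dominates $g$ if $y=i-1$}\},\\
A_{(g,i)}&=\bigcup_{z\in\mathcal Z_{g,i}}\bigl(ZU_i+zB^i+[0,B^i/2]\bigr),
\end{align*}
where $x$ and $y$ are integers and every vertex dominates itself. Note that
\begin{equation}
\label{eq:hull}
A_{(g,i)}\subseteq ZU_i+[0,B^{i+1}/2].
\end{equation}
The allowed sets are separated. For the nodes $i$, this follows
from~\eqref{eq:digits}. For $(g,\kappa)$, the set of the parent has diameter
$\nu U_0$. For $(g,i)$ with $i<\kappa$, it follows from~\eqref{eq:hull}.

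Fix $x_1,\dots,x_\kappa$, a vertex $g$, and $y=x_{(g,\kappa)}$. Put
$z_l=x_l+2\nu y\in[0,Z]$. Consider the identity
\begin{equation}
\label{eq:peel}
s_{(g,i)}=ZU_i+\sum_{l=1}^iz_lB^l .
\end{equation}
It holds for $i=\kappa$. If it holds for $i+1$, then
\[
s_{(g,i)}=ZU_i+\bigl(x_{(g,i)}+z_{i+1}-Z\bigr)B^{i+1}+\sum_{l=1}^iz_lB^l .
\]
By~\eqref{eq:digits} and~\eqref{eq:hull}, this number can lie in $A_{(g,i)}$
only if $x_{(g,i)}=Z-z_{i+1}$. That value is in range, and it
gives~\eqref{eq:peel} for $i$. Given~\eqref{eq:peel}, inequality
\eqref{eq:digits} shows that $s_{(g,i)}\in A_{(g,i)}$ exactly when
$z_i\in\mathcal Z_{g,i}$.

So for this $y$, the constraints on the path of $g$ can be met exactly when
$z_i\in\mathcal Z_{g,i}$ for all $i$, that is, when $x_{y+1}$ dominates $g$.
Each vertex $g$ has its own variable $y$. Hence all constraints can be met
exactly when $\{x_1,\dots,x_\kappa\}$ is a dominating set. Nodes of equal depth
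have equal steps, and Lemma~\ref{lem:constraints} gives the required program.
\end{proof}

\begin{lemma}
\label{lem:convex}
A tree program of height $h$ with $\tau$ types can be transformed in polynomial
time into a convex one with the same minimum, height at most $h+1$, at most
$\tau+h$ types, and at most twice the size.
\end{lemma}

\begin{proof}
Let $E=\sum_vN_va_v$, so that $0\le s_v\le E$ for every original node. Replace
each $\theta\in\Theta_v^-$ by a new leaf $w$ below $v$, with $N_w=1$, $a_w=E$,
$c_w=-\theta$, and $\Theta_w=\{E\}$. The variable $x_w$ occurs only in the term
\[
-\theta x_w+(s_v+Ex_w-E)_+=x_w(s_v-\theta).
\]
The minimum of this term over $x_w\in\{0,1\}$ is
$(s_v-\theta)-(s_v-\theta)_+$. To cancel the affine part, add $\theta$ to $c_0$
and subtract $a_u$ from $c_u$ for every $u\preceq v$.
\end{proof}

\subsection{A rigid instance}

Fix a convex tree program of height $h$ and size $\sigma$. We first build a
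\emph{coarse} instance of total tardiness whose optimal schedule is unique up to
exchanging identical jobs.

For each node $v$, create $2N_v$ jobs of length $\ell_v=2^{h+1-\depth(v)}\ge2$,
called \emph{$v$-jobs}. All other jobs have unit length. Write $\mathsf v$ for a
$v$-job and $\circ$ for a unit job. If $v$ has children $w_1,\dots,w_q$, define
recursively a number $R_v$ and a sequence of jobs $W_v$ by
\begin{gather*}
R_v=(N_v+3)\ell_v+|\Theta_v|+2\sum_{i=1}^qR_{w_i},\\
W_v=\circ^{R_v-N_v\ell_v}\ \ \mathsf v^{N_v}\ \Big|\
\circ^{|\Theta_v|+\ell_v}\ \ W_{w_1}\cdots W_{w_q}\ \
\circ^{\ell_v}\ \ \mathsf v^{N_v}\ \ \circ^{\ell_v}.
\end{gather*}
Exponents denote repetition. Each side of the bar has total length $R_v$. The
two runs of $v$-jobs are the \emph{front} and the \emph{back} of $v$.

The \emph{reference schedule} $S^0$ is the sequence of the root. Let $e_v$ be
the time of the bar of $W_v$ in $S^0$, so that $W_v$ occupies the interval
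$I_v=[e_v-R_v,e_v+R_v]$. Every $v$-job has due date $e_v$. Every unit job is due
at its completion time in $S^0$. The number of jobs is at most
\begin{equation}
\label{eq:jobs}
2R_{\rm root}=\sum_v2^{\depth(v)}\bigl((N_v+3)\ell_v+|\Theta_v|\bigr)
=O(2^h\sigma).
\end{equation}

\begin{lemma}[Rigidity]
\label{lem:rigid}
The optimal schedules of the coarse instance are exactly those obtained from
$S^0$ by permuting, for each $v$, the $v$-jobs among themselves.
\end{lemma}

\begin{proof}
For an integer $t$, \emph{slot} $t$ is the interval $[t-1,t]$. A \emph{$v$-slot}
is a slot that $S^0$ gives to a $v$-job. We put prices on the slots so that
$S^0$ gives every job a cheapest position.

\emph{Auxiliary functions.}
Define $\bar\gamma_v(t)=b_v-(t-e_v)_+/\ell_v$. Here $b_v=0$ at the root, and
$b_w=\bar\gamma_v(e_w-R_w)$ for a child $w$ of $v$. Since $\ell_v=2\ell_w$ and
$e_v<e_w-R_w$, comparing slopes gives
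\begin{equation}
\label{eq:tent}
\bar\gamma_w(t)-\bar\gamma_v(t)=\frac{R_w-|\max\{t,e_v\}-e_w|}{\ell_v}.
\end{equation}
This difference is nonnegative on $I_w$ and negative outside $I_w$.

Let $t$ be a $v$-slot and let $u\ne v$. We claim that
\begin{equation}
\label{eq:margin}
\bar\gamma_v(t)\ge\bar\gamma_u(t)+\tfrac12 .
\end{equation}
We have $t\in I_w$ exactly when $w\preceq v$. So by~\eqref{eq:tent}, the value
$\bar\gamma_w(t)$ never decreases as $w$ moves along the tree path from $u$ to
$v$. If the last step comes from the parent of $v$, it gains at least
$\ell_v/(2\ell_v)$, because $|t-e_v|\le R_v-\ell_v$. If it comes from a child
$w$, it gains at least $1$, because $\max\{t,e_v\}$ is at distance at least
$\ell_v$ from $I_w$. This proves~\eqref{eq:margin}.

\emph{Prices.}
For integers $t$, define
\[
g_v(t)=\begin{cases}
0&\text{if }t\le e_v,\\
\bigl(t-e_v+\tfrac{\ell_v-1}2\bigr)/\ell_v&\text{if }t>e_v,
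\end{cases}
\qquad
\gamma_v(t)=b_v-g_v(t),\qquad
\pi(t)=\max_v\gamma_v(t).
\]
Then $\bar\gamma_v(t)-\frac12<\gamma_v(t)\le\bar\gamma_v(t)$.
By~\eqref{eq:margin}, at a $v$-slot the maximum defining $\pi$ is attained by
$v$ alone. Each $g_v$ is nondecreasing and grows by at most
$(\ell_v+1)/(2\ell_v)\le3/4$ from one slot to the next. Hence
\begin{equation}
\label{eq:drop}
0\le\pi(t)-\pi(t+1)\le\tfrac34 .
\end{equation}

\emph{Lower bounds.}
The \emph{charge} of a job is its tardiness plus the prices $\pi(t)$ of the
slots that it occupies. All schedules use the same slots, so minimizing total
tardiness is the same as minimizing total charge.

The tardiness of a $v$-job is at least the sum of $g_v$ over its slots. Indeed,
the two are equal if the job lies entirely before or entirely after $e_v$. If it
completes at time $e_v+\mu$ with $0<\mu<\ell_v$, the sum is
$\mu(\mu+\ell_v)/(2\ell_v)\le\mu$. Since $g_v+\pi\ge b_v$, the charge of a
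$v$-job is at least $\ell_vb_v$. Equality requires $\gamma_v=\pi$ on all its
slots.

A unit job with due date $d$ in slot $t$ has charge $(t-d)_++\pi(t)$.
By~\eqref{eq:drop}, this is at least $\pi(d)$. Equality requires $t\le d$ and
$\pi(t)=\pi(d)$.

The schedule $S^0$ attains all these bounds. So it is optimal, and every optimal
schedule attains them too.

\emph{Uniqueness.}
Take an optimal schedule and a $v$-slot $t$. This slot cannot hold a $u$-job
with $u\ne v$, since $\gamma_u(t)<\pi(t)$. Suppose that it holds a unit job with
due date $d$, so that $d\ge t$. Let $t'\ge e_v$ be the last slot of the front or
back of $v$ that contains $t$. Slot $d$ holds a unit job in $S^0$, so $d>t'$.
Now $\gamma_v(t'+1)<\gamma_v(t')=\pi(t')$, and
$\gamma_u(t'+1)\le\gamma_u(t')<\pi(t')$ for $u\ne v$. Therefore
\[
\pi(t)\ge\pi(t')>\pi(t'+1)\ge\pi(d),
\]
a contradiction.

Thus every $v$-slot holds a $v$-job. By counting, the $v$-jobs fill exactly the
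front and the back of $v$. The unit jobs fill the remaining slots, whose indices
are exactly their due dates. None of them is tardy, so each is in the same slot
as in $S^0$.
\end{proof}

\subsection{From tree programs to total tardiness}

We now scale the coarse instance and make half of the $v$-jobs slightly longer.
The variable $x_v$ will be the number of longer jobs in the front of $v$.

\begin{lemma}
\label{lem:simulation}
Given a convex tree program of height $h$ and size $\sigma$ with $\tau$ types,
one can construct an instance of total tardiness with $O(2^h\sigma)$ jobs and at
most $1+h+\tau$ distinct positive lengths, whose optimum is $\min_x\Psi(x)$ plus
a known constant. The construction takes time polynomial in $2^h\sigma$ and the
input length.
\end{lemma}

\begin{proof}
Let $K_v$ be the sum of $N_wa_w$ over the nodes $w$ for which $W_w$ lies
entirely before $W_v$ in $S^0$. Put
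\[
\eta_v=c_v-a_v\sum_{w\succ v}N_w,\qquad
\Gamma=\sum_v\bigl(N_va_v+|\eta_v|\bigr),\qquad
\Xi=3\Gamma+\sum_v\sum_{\theta\in\Theta_v}|\theta| ,
\]
where $w\succ v$ means that $w$ is a proper descendant of $v$. Let $n$ be the
number of jobs in the coarse instance, and let $Q=2n\Xi+1$. The \emph{fine}
instance has the same jobs, with the following data.
\begin{itemize}
\item Half of the $v$-jobs are \emph{short}, with length $Q\ell_v$ and due date
$Qe_v+\Gamma$. The other $N_v$ are \emph{long}, with length $Q\ell_v+a_v$ and
due date $Qe_v+\Gamma+\eta_v$.
\item The first $|\Theta_v|$ unit jobs after the bar of $W_v$ become
\emph{test jobs}, one for each $\theta\in\Theta_v$. If such a job has coarse due
date $d$, it gets length $Q$ and due date $Qd+K_v+\theta$.
\item Every other unit job, with coarse due date $d$, gets length $Q$ and due
date $Qd+\Gamma$.
\end{itemize}
There are at most $1+h+\tau$ lengths, and~\eqref{eq:jobs} bounds the number of
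jobs.

Fix any schedule. The fine completion time of a job is $Q$ times its coarse
completion time, plus an \emph{excess} between $0$ and $\sum_vN_va_v$. So its
fine lateness differs from $Q$ times its coarse lateness by at most $\Xi$.
Coarse costs are integers and $Q>2n\Xi$. Hence every optimal schedule of the
fine instance is optimal for the coarse one. By Lemma~\ref{lem:rigid}, it is
enough to consider schedules obtained from $S^0$ by permuting $v$-jobs.

In such a schedule, let $x_v$ be the number of long jobs in the front of $v$.
Every assignment $x$ occurs in this way. We compute the fine tardiness of each
kind of job.

Jobs in a front, and unit jobs other than test jobs, have coarse lateness at
most $0$. Their due dates were scaled and then increased by at least
$\sum_vN_va_v$. So they are on time.

A test job for $\theta\in\Theta_v$ has coarse lateness $0$. The long jobs before
it are those counted in $K_v$ and those in the fronts of the nodes $u\preceq v$.
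Its excess is therefore $K_v+s_v$, and its tardiness is $(s_v-\theta)_+$.

The jobs in the back of $v$ have coarse lateness at least $1$, so they are all
tardy. The excess at the start of this run is
$K_v+\sum_{w\succ v}N_wa_w+s_v$. The run contains $x_v$ short jobs and $N_v-x_v$
long jobs. Their order affects no other job, and it is best to put the short
jobs first. Up to a constant independent of $x$, their total tardiness is then
\[
N_vs_v+a_v\binom{N_v-x_v+1}2-\eta_v(N_v-x_v).
\]
Since $\binom{N-x+1}2=\binom{N+1}2-Nx+\binom x2$, this is a constant plus
\[
N_vs_v+a_v\binom{x_v}2+(\eta_v-N_va_v)x_v .
\]

Finally, $\sum_vN_vs_v=\sum_va_vx_v\bigl(N_v+\sum_{w\succ v}N_w\bigr)$. After
summing over all nodes, the linear coefficient of $x_v$ is
$\eta_v+a_v\sum_{w\succ v}N_w=c_v$. Thus the least total tardiness for a given
$x$ is $\Psi(x)$ plus a constant. The constant is found by evaluating a schedule
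with $x=0$.
\end{proof}

\begin{theorem}
\label{thm:unweighted}
Total tardiness and $k$-sum lateness are W[2]-hard with respect to the number
$P$ of distinct processing times. Under ETH, neither can be solved in time
$f(P)\,|I|^{o(P)}$ for any computable function $f$.
\end{theorem}

\begin{proof}
Take an instance of \textsc{Dominating Set}; we may assume $2\le\kappa\le\nu$.
Lemmas~\ref{lem:domination} and~\ref{lem:convex} give a convex tree program of
height at most $2\kappa+1$ and size $\nu^{O(1)}$, with at most $4\kappa$ types.
Its minimum is $0$ if a dominating set of size at most $\kappa$ exists, and is
positive otherwise. Lemma~\ref{lem:simulation} turns it into an equivalent
decision instance of total tardiness with $P\le6\kappa+2$.
Lemma~\ref{lem:transfer} then gives an instance of $k$-sum lateness with
$P\le6\kappa+3$.

Both instances are constructed in time $2^{O(\kappa)}\nu^{O(1)}$, so these are
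parameterized reductions. An algorithm with running time $f(P)\,|I|^{o(P)}$ for
either problem would solve \textsc{Dominating Set} in time
$f'(\kappa)\nu^{o(\kappa)}$ for a computable $f'$.
\end{proof}

The numbers in this reduction are not polynomially bounded. This is to be
expected, since both problems have pseudopolynomial
algorithms~\cite{Lawler1977,AS2026}.

\section{Conclusions and open problems}

Total weighted tardiness, weighted $k$-sum lateness, and total weighted
completion time with deadlines are polynomial with two job lengths and strongly
NP-hard with any three. With unit weights, total tardiness and $k$-sum lateness
are polynomial for each fixed $P$, but under ETH the exponent cannot be
sublinear in $P$.

Our algorithm for two lengths calls a general submodular minimization routine,
so its running time has high degree. A direct algorithm, perhaps based on
minimum cuts, would be useful. Our results also leave open
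$1|r_j|\sum w_jC_j$ with two lengths, because Theorem~\ref{thm:two} does not
allow idle time. Finally, Theorem~\ref{thm:three} uses many distinct weights,
and Theorem~\ref{thm:unweighted} uses large lengths. Neither excludes an FPT
algorithm for total weighted tardiness with respect to $p_{\max}$ and the number
of distinct weights together.

\end{document}
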